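# When is a heavily separable ring homomorphism an epimorphism?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni and Menini proved that a ring homomorphism $R\to S$ with central image is heavily separable if and only if it is a ring epimorphism, and that $S$ is then commutative. We extend this equivalence to all centralizing extensions. We also prove it for arbitrary homomorphisms into a Noetherian ring whose maximal one-sided ideals are two-sided, and for several classes of PI rings with that property. A converse shows that this condition on $S$ is the right one, and an example shows that it does not suffice for general PI rings. Finally, we solve Caenepeel's problem on group rings for all coefficient rings and all subgroups.

## 1. Introduction

Rings are associative and unital, and Noetherian means left and right Noetherian. A homomorphism $\varphi:R\to S$ is *heavily separable* (*h-separable*) if restriction of scalars is a heavily separable functor in the sense of [AM]. By [AM, Proposition 3.4], this means that there is an element $e=\sum_i a_i\otimes b_i\in S\otimes_RS$ with
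$$\sum_i a_ib_i=1,\qquad se=es\quad(s\in S),\tag{1}$$
$$\sum_{i,j}a_i\otimes b_ia_j\otimes b_j=\sum_i a_i\otimes1\otimes b_i.\tag{2}$$
All references to [AM] are to its arXiv version.

### Previous results

Every ring epimorphism is h-separable. The main structure theorem of [AM] is the following partial converse.

> **Theorem** ([AM, Theorem 3.13]). If $R$ is commutative and $\varphi(R)\subseteq Z(S)$, then $\varphi$ is h-separable if and only if it is a ring epimorphism. In that case $S$ is commutative.

The same paper shows that $R\to M_n(R)$ is not h-separable if $n>1$ and $R\ne0$ [AM, Lemma 3.11]. It records Caenepeel's problem of deciding when $R\to RG$ is h-separable, and solves it for commutative $R$ [AM, Remark 3.19].

Banerjee and Das [BD] later extended the functorial criteria of [AM] to heavy separability of the second kind and to preadditive categories. Heavily separable cowreaths have also been studied; see [Re] and its references. To my knowledge, the theorem above is the strongest previous result deducing that an h-separable homomorphism is an epimorphism.

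### New results

Write $S^R$ for the centralizer of $\varphi(R)$ in $S$.

**Theorem A.** *Suppose that $S$ is generated by $S^R$ as a left $R$-module. Then $\varphi$ is h-separable if and only if it is a ring epimorphism. In that case $S^R=Z(S)$.*

The theorem of Ardizzoni and Menini is the case $S^R=S$.

Our main theorem assumes nothing about $R$ or $\varphi$. Call $S$ **h-rigid** if every h-separable homomorphism from any ring to $S$ is an epimorphism. By [AM], commutative rings are h-rigid. A ring is *left quasi-duo* if its maximal left ideals are two-sided, and *quasi-duo* if this holds on both sides [LD]. Commutative rings, local rings and basic Artinian rings are quasi-duo.

**Theorem B.** *Let $S$ be a ring of one of the following types:*

1. *a Noetherian ring;*
2. *a ring that is finitely generated as a module over its centre;*
3. *a Jacobson PI ring, for example a finitely generated PI algebra over a field;*
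4. *a ring whose prime factor rings are Artinian, for example a one-sided perfect ring.*

*Consider the conditions:*

* (a) *$S$ is quasi-duo;*
* (b) *$S\times F$ is h-rigid for every field $F$;*
* (c) *$S$ is h-rigid.*

*Then* (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c). *All three are equivalent if the left and right primitive ideals of $S$ coincide. This is automatic for types 2, 3 and 4.*

For example, every h-separable homomorphism into a Noetherian local ring is an epimorphism. An Artinian ring is h-rigid exactly when it is a product of division rings modulo its radical.

The finiteness conditions on $S$ can be replaced by other hypotheses, but they cannot simply be omitted.

**Theorem C.** *Let $S$ be quasi-duo and $\varphi:R\to S$ h-separable. Then $\varphi$ is an epimorphism in each of these cases:*

1. *$S$ is flat as a left or as a right $R$-module;*
2. *$S$ is finitely generated as a left and as a right $R$-module;*
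3. *every one-sided ideal of $S$ is two-sided.*

*However, there is a quasi-duo PI ring, integral over its centre, that is not h-rigid.*

The case $H=1$ of part 1 below answers Caenepeel's problem.

**Theorem D.** *Let $R\neq0$ be a ring and $G$ a group.*

1. *For a subgroup $H\le G$, the inclusion $RH\to RG$ is h-separable if and only if $H=G$.*
2. *Let $S$ be strongly $G$-graded with $S_1=R$. Then $R\to S$ is h-separable if and only if there is an idempotent $f\in Z(R)$ with $SfS=S$ and $fSf\subseteq R$. In that case $G$ is finite.*

The Noetherian case of Theorem B has three steps. We first treat suitable subrings of Artinian rings (§4). We then use Lenagan's theorem to show that every one-sided ideal of $S$ that is stable under $R$ on the other side is two-sided. Finally, we localize a simple quotient of $\ker(S\otimes_RS\to S)$ on both sides to reach a contradiction (§5).

## 2. Preliminaries

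We usually write $r$ for $\varphi(r)$. A left ideal $L$ of $S$ is *$R$-stable* if $LR\subseteq L$. A right ideal $L'$ is *$R$-stable* if $RL'\subseteq L'$. An element $v$ of an $S$-bimodule is *$R$-central* if $rv=vr$ for all $r\in R$.

We use the following facts from [AM, Corollary 3.6 and Lemma 3.7] without further mention.

* Epimorphisms are h-separable, and so are composites of h-separable maps.
* If a composite $R\to T\to S$ is h-separable, so is $T\to S$.
* $\varphi$ is an epimorphism if and only if multiplication $S\otimes_RS\to S$ is bijective, if and only if $1\otimes1$ is $S$-central. Equivalently, every $R$-central element of every $S$-bimodule is $S$-central.

Conditions (1) and (2) are left–right symmetric. Given $e$ satisfying (1), put
$$u=1\otimes1-e .$$
This element is $R$-central, and $\varphi$ is an epimorphism if and only if $u=0$. The left side of (2) equals $\sum_j ea_j\otimes b_j=\sum_ja_je\otimes b_j$. Hence (2) is equivalent to
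$$\sum_i a_iu\otimes b_i=0\quad\text{in }S\otimes_RS\otimes_RS.\tag{3}$$

**Lemma 2.1.** *If a bimodule homomorphism defined on $SuS$ sends $u$ to an $S$-central element $v$, then $v=0$.*

*Proof.* By (1), $\sum a_iub_i=e-e=0$. Hence $v=\sum a_ib_iv=\sum a_ivb_i=0$. ∎

The next lemma is a form of the usual flat descent argument.

**Lemma 2.2.** *Let $\varphi$ be h-separable, with $S$ flat as a left $R$-module. Then $L=\{s\in S:su=0\}$ is an $R$-stable left ideal, and multiplication $L\otimes_RS\to S$ is bijective. In particular $LS=S$.*

*Proof.* The map $s\mapsto su$ is left $S$-linear and right $R$-linear, with kernel $L$. By flatness, $L\otimes_RS$ is identified with the kernel of
$$S\otimes_RS\to S\otimes_RS\otimes_RS,\qquad x\otimes y\mapsto xu\otimes y.$$
This kernel contains $e$ by (3), so $LS=S$. For $l\in L$ we have $l\otimes s=les=(ls)e$. Thus an element of $L\otimes_RS$ is determined by its product. ∎

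## 3. Proof of Theorem A

We adapt the tensor flip used in [AM], first checking that it exists in this setting.

Put $C=S^R$. For $s=\sum_k r_kc_k$ and $s'=\sum_l r'_lc'_l$, with $r_k,r_l'\in R$ and $c_k,c'_l\in C$, set
$$\beta(s,s')=\sum_{k,l}r_kr'_lc'_l\otimes c_k=\sum_k r_ks'\otimes c_k=\sum_l c'_l\otimes sr'_l .$$
The last two expressions show that $\beta$ is independent of the expansions of $s'$ and of $s$, respectively. The first shows that $\beta$ is $R$-balanced and left $R$-linear. It therefore defines a left $R$-linear endomorphism $\tau$ of $S\otimes_RS$ with $\tau(s\otimes c)=c\otimes s$ for $c\in C$.

Suppose $\varphi$ is h-separable. Write $e=\sum a_i\otimes b_i$ with all $b_i\in C$. Applying $x\otimes y\otimes z\mapsto x\,\tau(y\otimes z)$ to (2) gives
$$\sum_{i,j}a_ib_j\otimes b_ia_j=1\otimes1.\tag{4}$$
For $c\in C$, let $P(c)=\sum_i a_icb_i$. This is the image of $e$ under the bimodule map $x\otimes y\mapsto xcy$, so $P(c)\in Z(S)$. Multiplying out (4) gives
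$$\sum_jP(b_j)a_j=1.\tag{5}$$

We can also write $e=\sum_k a'_k\otimes b'_k$ with all $a'_k\in C$. The map $E(s)=\sum_k a'_ksb'_k$ is left $R$-linear and agrees with $P$ on $C$. For $c\in C$, apply the well-defined map $x\otimes y\otimes z\mapsto xcyE(z)$ to (2). We obtain
$$P(c)\sum_ja_jP(b_j)=\sum_ia_icP(b_i).$$
The elements $P(b_i)$ are central, so by (5) this says $P(c)=c$. Thus $C=Z(S)$.

In particular the $b_j$ are central, and (4) becomes
$$1\otimes1=\sum_jb_jea_j=e\sum_jb_ja_j=e.$$
Hence $\varphi$ is an epimorphism. The converse always holds. ∎

## 4. Subrings of Artinian rings

A *Drazin inverse* of $a$ is an element $a'$ with $aa'=a'a$, $a'aa'=a'$ and $a^{n+1}a'=a^n$ for all large $n$. It is unique when it exists [Dr]. By Fitting's lemma, it exists for every element of a one-sided Artinian ring. For large $n$,
$$a'=a^n(a')^{n+1},\qquad a^n=a^{2n+1}(a')^{n+1}.\tag{6}$$

Call a subring of a one-sided Artinian ring $A$ **closed** if it contains the Drazin inverses of its elements. By uniqueness, the image of a closed subring in a factor ring is closed. Likewise, every subalgebra of a finite-dimensional algebra is closed.

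**Lemma 4.1.** *The following subrings of $A$ are closed:*

1. *$\{a:av=va\}$, where $v$ is an element of an $A$-bimodule;*
2. *$\{a:Na\subseteq N\}$, where $D$ is a division ring and $N$ is a finite-dimensional $D$-subspace of a $(D,A)$-bimodule.*

*Proof.* For part 1, if $av=va$, then (6) gives
$$a'v=(a')^{n+1}va^n=(a')^{n+1}a^{2n+1}v(a')^{n+1}=a^nv(a')^{n+1}=va'.$$

For part 2, if $Na\subseteq N$, then $Na^n=Na^{2n+1}$ for large $n$. Given $x\in N$, choose $y\in N$ with $xa^n=ya^{2n+1}$. By (6), $xa'=ya^n\in N$. ∎

**Lemma 4.2.** *Let $T$ be a closed subring of a semisimple Artinian ring $Q$. Suppose that $T\to Q$ is h-separable and that every $T$-stable left ideal of $Q$ is two-sided. Then $T=Q$.*

*Proof.* We first show that $T$ is semisimple.

If $0\ne x\in T$, the left ideal $QxT$ is $T$-stable, so it equals $QxQ$. Since $xQx\neq0$, it follows that $xTx\ne0$.

Let $I$ be a nonzero left ideal of $T$. Choose $0\neq x\in I$ with $Qx$ of least length, and choose $t\in T$ with $xtx\ne0$. Minimality gives $Qxtx=Qx$. Thus $z=tx\in I$ satisfies $Qxz^n=Qx$ for all $n$, so it is not nilpotent. If $z'$ is its Drazin inverse, then $z'z$ is a nonzero idempotent in $I$.

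Now choose an idempotent $f\in I$ with $Qf$ of greatest length. Suppose $I(1-f)\ne0$. This left ideal lies in $I$ and contains a nonzero idempotent $g$. We have $gf=0$. Hence $h=(1-f)g\in I$ is an idempotent orthogonal to $f$, and $h\neq0$ because $gh=g$. The idempotent $f+h$ contradicts the choice of $f$. So $I=Tf$, and $T$ is semisimple.

In particular $Q$ is flat over $T$. The left ideal $L$ of Lemma 2.2 is two-sided by hypothesis, so $L=LQ=Q$. Thus $u=0$ and $T\to Q$ is an epimorphism. Equivalently, $Q\otimes_T(Q/T)=0$. Since $T$ is a direct summand of the right $T$-module $Q$, we get $Q/T=0$. ∎

**Proposition 4.3.** *Let $A$ be a one-sided Artinian quasi-duo ring and $T$ a closed subring. If $T\to A$ is h-separable, then $T=A$.*

*Proof.* Let $J$ be the radical of $A$. Then $A/J$ is a finite product of division rings, so all its left ideals are two-sided. Lemma 4.2, applied to the image of $T$ in $A/J$, gives $A=T+J$.

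Put $\Omega=AuA\subseteq A\otimes_TA$. The image of $u$ in $\Omega/(J\Omega+\Omega J)$ commutes with $T$ and with $J$, hence with $A$. It is zero by Lemma 2.1. Therefore $\Omega=J\Omega+\Omega J$, and nilpotence of $J$ gives $\Omega=0$.

So $T\to A$ is an epimorphism, and $A\otimes_T(A/T)=0$. The right $T$-module $A$ maps onto $A/J\cong T/(T\cap J)$. Hence $A/T=(T\cap J)(A/T)$, and nilpotence gives $A/T=0$. ∎

## 5. Sufficiency in Theorems B and C

We use three classical results; see [MR].

* **Goldie.** A prime left and right Goldie ring has a simple Artinian two-sided classical ring of quotients, and each of its nonzero ideals contains a regular element. Prime Noetherian rings and two-sided Ore domains are Goldie.
* **Posner.** A prime PI ring is left and right Goldie. Its ring of quotients is obtained by inverting the nonzero central elements.
* **Lenagan** ([Le]; see also [Hu]). A bimodule that has finite length as a left module and is Noetherian as a right module has finite length as a right module.

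Call a prime ideal $\mathfrak p$ of $S$ **$R$-bounded** if $S/\mathfrak p$ is left and right Goldie and every nonzero $R$-stable one-sided ideal of $S/\mathfrak p$ contains a nonzero two-sided ideal.

Suppose $\varphi$ is h-separable but not an epimorphism. Then the nonzero cyclic bimodule $SuS$ has a simple quotient bimodule $B$. Let $\mathfrak p_1$ and $\mathfrak p_2$ be the left and right annihilators of $B$. They are prime because $B$ is simple.

**Proposition 5.1.** *In this situation, $\mathfrak p_1$ and $\mathfrak p_2$ are not both $R$-bounded. Consequently, if every prime ideal of $S$ is $R$-bounded, an h-separable $\varphi$ is an epimorphism.*

*Proof.* Suppose both are $R$-bounded. Put $S_i=S/\mathfrak p_i$, with ring of quotients $Q_i$. Let $v\ne0$ be the image of $u$ in $B$, so that $B=SvS$.

*Step 1: localizing $B$.* The left annihilator of $v$ in $S_1$ is $R$-stable, since $v$ is $R$-central. A two-sided ideal contained in it kills $SvS=B$ and is therefore zero. So this annihilator is zero. Likewise, the right annihilator of $v$ in $S_2$ is zero.

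By the Ore condition, the elements of $B$ killed on the left by a regular element of $S_1$ form a subbimodule. It does not contain $v$, so it is zero. The same holds on the right. Thus $B$ embeds in $Q_1\otimes_{S_1}B$. Every element of this module has the form $c^{-1}\otimes b$, so it is still torsion-free on the right. Hence $B$ embeds in
$$B'=Q_1\otimes_{S_1}B\otimes_{S_2}Q_2 .$$

*Step 2: a semisimple target.* Put $Q=Q_1$ if $\mathfrak p_1=\mathfrak p_2$, and $Q=Q_1\times Q_2$ otherwise. In either case $B'$ is a $Q$-bimodule, compatibly with its $S$-bimodule structure.

Each map $S\to Q_i$ is an epimorphism. If $\mathfrak p_1\ne\mathfrak p_2$, one of these ideals contains an element that is regular modulo the other. This element is zero in one $Q_i$ and invertible in the other. Hence $Q_1\otimes_SQ_2=0=Q_2\otimes_SQ_1$. In both cases, therefore, $S\to Q$ is an epimorphism, and $R\to Q$ is h-separable.

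*Step 3: the centralizer of $v$.* A nonzero $R$-stable left ideal of $Q_i$ meets $S_i$ in a nonzero $R$-stable left ideal. It thus contains a nonzero ideal of $S_i$, hence a unit of $Q_i$. It follows that every $R$-stable left ideal of $Q$ is two-sided.

The subring $T=\{q\in Q:qv=vq\}$ contains the image of $R$, and it is closed by Lemma 4.1. Lemma 4.2 gives $T=Q$. So $v$ is $S$-central, and Lemma 2.1 gives $v=0$, a contradiction. ∎

**Proposition 5.2.** *Let $S$ be Noetherian and quasi-duo, and let $\varphi:R\to S$ be h-separable. Then every $R$-stable one-sided ideal of $S$ is two-sided.*

*Proof.* By symmetry, consider an $R$-stable left ideal $L$. Put $I=LS$ and suppose $I\ne L$.

The finitely generated left module $I/L$ has a simple quotient $S/\mathfrak m$. Since $S$ is quasi-duo, $\mathfrak m$ is two-sided and $D=S/\mathfrak m$ is a division ring. Thus
$$N=(L+\mathfrak mI)/\mathfrak mI\ \subsetneq\ M=I/\mathfrak mI .$$

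The $(D,S)$-bimodule $M$ is finite-dimensional on the left and Noetherian on the right. By Lenagan's theorem it has finite length on the right. Let $K$ be its right annihilator, and let $x_1,\dots,x_n$ be a left $D$-basis. The map $s\mapsto(x_1s,\dots,x_ns)$ embeds $A=S/K$ in $M^n$ as a right module. So $A$ is right Artinian, and it is quasi-duo.

The subring $T=\{a\in A:Na\subseteq N\}$ is closed by Lemma 4.1. It contains the image of $R$, so $T\to A$ is h-separable. Proposition 4.3 gives $T=A$. Hence $N=NS=M$, a contradiction. ∎

### Proof that (a) implies (b) and (c) in Theorem B

The quasi-duo property and each of the four types are preserved by taking a product with a field. So it suffices to prove (c). Let $S$ be quasi-duo and $\varphi:R\to S$ h-separable. Note that all primitive factor rings of $S$ are division rings.

*Type 1.* Apply Proposition 5.2 to each $R\to S/\mathfrak p$. It shows that every prime $\mathfrak p$ is $R$-bounded. Now apply Proposition 5.1.

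*Type 2.* Let $Z=Z(S)$ and let $R'$ be the subring $\varphi(R)Z$. For a maximal ideal $\mathfrak n$ of $Z$, the image of $R'$ is a subalgebra of the finite-dimensional $Z/\mathfrak n$-algebra $S/\mathfrak nS$. Proposition 4.3 gives $S=R'+\mathfrak nS$. This holds for every $\mathfrak n$, so Nakayama's lemma gives $S=R'$. Theorem A now applies.

*Type 3.* Every prime ideal is an intersection of primitive ideals. So each $S/\mathfrak p$ is reduced and prime, hence a domain. By Posner's theorem, for each nonzero $x\in S/\mathfrak p$ there is $y\in S/\mathfrak p$ with $xy=yx$ nonzero and central. Thus every prime is $R$-bounded, and Proposition 5.1 applies.

*Type 4.* The prime factor rings are division rings, so Proposition 5.1 applies. ∎

### Proof of cases 1–3 of Theorem C

*Case 1.* By symmetry, assume $S$ is left flat, and take $L$ as in Lemma 2.2. Since $LS=S$ and maximal left ideals are two-sided, $L$ lies in no maximal left ideal. So $L=S$ and $u=0$.

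*Case 2.* Suppose $u\ne0$, and take $B$ as in Proposition 5.1. It is a quotient of $S\otimes_RS$ via $x\otimes y\mapsto xvy$, so it is finitely generated on each side. As a left module it therefore has a simple quotient $S/\mathfrak m$, with $\mathfrak m$ two-sided. Then $\mathfrak mB$ is a proper subbimodule, hence zero. So $S/\mathfrak p_1=S/\mathfrak m$ is a division ring. The same holds for $S/\mathfrak p_2$, contradicting Proposition 5.1.

*Case 3.* Let $\bar S$ be a prime factor ring. If $xy=0$ in $\bar S$, then $x\bar Sy=\bar Sxy=0$. So $\bar S$ is a domain. Any two nonzero one-sided ideals are ideals and so have nonzero intersection. Hence $\bar S$ is an Ore domain. Every prime is therefore $R$-bounded, and Proposition 5.1 applies. ∎

## 6. Heavily separable maps that are not epimorphisms

### Products

**Lemma 6.1.** *Let $R\to S_1$ and $R\to S_2$ be epimorphisms with $S_1\otimes_RS_2=0$ and $S_2\otimes_RS_1\ne0$. Then $R\to S_1\times S_2$ is h-separable and is not an epimorphism.*

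*Proof.* Put $f_1=(1,0)$ and $f_2=(0,1)$. Since both maps are epimorphisms, $e=f_1\otimes f_1+f_2\otimes f_2$ satisfies (1). We have $f_1\otimes f_2=0$ and $u=f_2\otimes f_1\ne0$. The left side of (3) is $f_2\otimes f_1\otimes f_2=0$. ∎

**Proof that (b) implies (a) in Theorem B.** This implication holds for every ring $S$. Suppose $S$ is not quasi-duo. By symmetry, assume that some maximal right ideal $L'$ is not two-sided. Then $SL'=S$, so we can write $1=\sum x_iy_i$ with $y_i\in L'$.

Let $R=\mathbb Z1+L'$. As is familiar from the theory of idealizers, $R\to S$ is an epimorphism:
$$s\otimes1=\sum x_iy_is\otimes1=\sum x_i\otimes y_is=\sum x_iy_i\otimes s=1\otimes s.$$

Let $F$ be the prime field of the division ring $\operatorname{End}_S(S/L')$. Then $R/L'$ is the image of $\mathbb Z$ in $F$, which gives an epimorphism $R\to F$. Since $SL'=S$, we have $S\otimes_RF=0$. On the other hand,
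$$F\otimes_RS\cong F\otimes_{\mathbb Z}S/L'\cong S/L'\ne0.$$
By Lemma 6.1, $S\times F$ is not h-rigid. ∎

**The example in Theorem C.** Let $O$ be a commutative local domain with maximal ideal $\mathfrak m=\mathfrak m^2\ne0$ and fraction field $K$. A valuation ring with value group $\mathbb Q$ will do. Put
$$\Lambda=O\cdot1+M_2(\mathfrak m)\subseteq M_2(O).$$
This ring is local. So $K\times\Lambda$ is a quasi-duo PI ring, and it is integral over its centre by Cayley–Hamilton.

Let $R$ be the subring of upper triangular matrices in $\Lambda$. The map $R\to K$, $r\mapsto r_{11}$, has image $O$ and is an epimorphism.

The inclusion $R\to\Lambda$ is also an epimorphism. Since $\mathfrak m=\mathfrak m^3$, the additive group of $\Lambda$ is generated by $R$ and the products $xry$ with
$$x=m_1E_{21},\qquad r=m_2E_{12},\qquad y=m_3E_{21}\qquad(m_i\in\mathfrak m).$$
Here $r$, $xr$ and $ry$ lie in $R$. The usual zigzag computation gives
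$$xry\otimes1=x\otimes ry=xr\otimes y=1\otimes xry.$$

Choose $0\neq t\in\mathfrak m$. Then $t^2\cdot 1=(tE_{12})(tE_{21})+(tE_{22})(tE_{22})$, and the elements $tE_{12},tE_{22}\in R$ map to zero in $K$. Since $t$ is invertible in $K$, it follows that $K\otimes_R\Lambda=0$.

Finally, $\lambda\otimes c\mapsto\lambda\binom c0$ is a well-defined nonzero map $\Lambda\otimes_RK\to K^2$. By Lemma 6.1, $K\times\Lambda$ is not h-rigid. This completes the proof of Theorem C. ∎

### Removing the extra factor

**Lemma 6.2.** *Let $L$ be a left ideal and $L'$ a right ideal of $S$ with $LL'=S$. If a subring $R$ contains $L'L$, then $R\to S$ is h-separable.*

*Proof.* Write $1=\sum a_ib_i$ with $a_i\in L$ and $b_i\in L'$, and put $e=\sum a_i\otimes b_i$. Since $b_iSa_j\subseteq R$,
$$es=\sum_{i,j}a_i\otimes(b_isa_j)b_j=\sum_jsa_j\otimes b_j=se.$$
Also $a_je=ea_j=\sum_ia_i\otimes b_ia_j=a_j\otimes1$. Thus $a_ju=0$ for all $j$, and (3) holds. ∎

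The *characteristic* of a simple module means that of its endomorphism ring.

**Proposition 6.3.** *Suppose a ring $S$ has a maximal left ideal and a maximal right ideal, neither two-sided, whose simple quotients have the same characteristic. Then $S$ is not h-rigid.*

*Proof.* *Step 1.* Suppose that $L$ is a proper left ideal and $L'$ a proper right ideal with $LL'=S$. Suppose also that $S/L$ and $S/L'$ are vector spaces over the same prime field $F$.

The subring $R=\mathbb Z1+(L\cap L')$ contains $L'L$, so $R\to S$ is h-separable by Lemma 6.2. Consider the nonzero element
$$v=\bar1\otimes\bar1\in S/L\otimes_FS/L'.$$
It is killed on both sides by $L\cap L'$, so it is $R$-central. With $a_i,b_i$ as in Lemma 6.2, we have $\sum a_ivb_i=0\neq v$, so $v$ is not $S$-central. Thus $R\to S$ is not an epimorphism.

*Step 2.* Suppose $S$ has a simple factor ring $\Sigma=S/\mathfrak m$ that is not a division ring. We find a proper left ideal and a proper right ideal of $\Sigma$ with nonzero product.

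If $\Sigma$ has an idempotent $f\neq0,1$, take $\Sigma f$ and $f\Sigma$. Otherwise, one-sided inverses in $\Sigma$ are two-sided. Choose a nonzero nonunit $y$ and an element $c$ with $ycy\ne0$, and take $\Sigma y$ and $cy\Sigma$.

In either case the product is $\Sigma$, by simplicity. The preimages $L,L'$ in $S$ satisfy $LL'+\mathfrak m=S$. Hence $LS=S$, and $LL'\supseteq L\mathfrak m=LS\mathfrak m=\mathfrak m$. So $LL'=S$. The centre of $\Sigma$ is a field, and Step 1 applies.

*Step 3.* Let $L,L'$ be the maximal one-sided ideals in the statement. Then $LS=S=SL'$. If $LL'=S$, apply Step 1. Otherwise $LL'$ lies in a maximal two-sided ideal $\mathfrak m$, which contains neither $L$ nor $L'$. Then $S/\mathfrak m$ has zero divisors, and Step 2 applies. ∎

**End of the proof of Theorem B.** Assume that the left and right primitive ideals coincide and that $S$ is not quasi-duo. Then some primitive factor ring $S/\mathfrak p$ is not a division ring. Choose a simple left module $S/L$ and a simple right module $S/L'$, both with annihilator $\mathfrak p$.

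Neither $L$ nor $L'$ is two-sided, since it would then equal $\mathfrak p$. A prime number kills either module exactly when it lies in $\mathfrak p$, so the characteristics agree. By Proposition 6.3, $S$ is not h-rigid.

In types 2, 3 and 4, the primitive ideals on either side are exactly the maximal ideals. This is clear for type 4. Rings of types 2 and 3 are PI rings, and primitive PI rings are simple Artinian by Kaplansky's theorem [MR]. ∎

**Remark.** I do not know whether (c) implies (a) for every Noetherian ring. By Proposition 6.3, an h-rigid algebra over a field is always left or right quasi-duo. So a counterexample over a field would be a Noetherian algebra that is quasi-duo on exactly one side. Lam and Dugas [LD] asked whether any ring is quasi-duo on exactly one side.

This issue does not arise for finitely generated complex algebras.

**Corollary 6.4.** *A finitely generated Noetherian $\mathbb C$-algebra is h-rigid if and only if it is commutative modulo its Jacobson radical.*

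*Proof.* If $S/J(S)$ is commutative, then $S$ is quasi-duo and Theorem B applies. Conversely, if $S$ is h-rigid, it is quasi-duo on one side by Proposition 6.3. Its primitive factor rings on that side are division algebras of at most countable dimension over $\mathbb C$, so they equal $\mathbb C$. Thus $S/J(S)$ embeds in a product of copies of $\mathbb C$. ∎

## 7. Proof of Theorem D

*Part 1.* The case $H=G$ is trivial. Suppose $RH\to RG$ is h-separable. The left $RH$-module $RG$ is free on a set $X$ of right coset representatives. Lemma 2.2 gives a left ideal $L$ with
$$RG=\bigoplus_{t\in X}Lt,$$
a direct sum of left ideals.

Let $\varepsilon:RG\to R$ be the augmentation and $\Delta$ its kernel. Then $\Delta=\Delta\cdot RG=\bigoplus_t\Delta Lt$, with $\Delta Lt\subseteq Lt$. Therefore $R$ is the internal direct sum of the left ideals $\varepsilon(Lt)$. All of them equal $\varepsilon(L)$. Since $R\ne0$, this forces $|X|=1$.

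*Part 2.* If $f$ exists, apply Lemma 6.2 to $Sf$ and $fS$.

Conversely, suppose $R\to S$ is h-separable. Each $S_g$ is an invertible $R$-bimodule, so $S$ is flat over $R$. Lemma 2.2 gives a decomposition $S=\bigoplus_gLS_g$ into left ideals. Hence $LS_g=Sf_g$ for orthogonal idempotents $f_g$, almost all zero, with sum $1$. But $LS_gS_{g^{-1}}=L\ne0$, so every $f_g$ is nonzero and $G$ is finite.

For $s\in S_h$ we have $f_gs\in LS_{gh}=Sf_{gh}$ for every $g$. Multiplying $s=\sum_kf_ks$ on the right by $f_{gh}$ therefore gives
$$f_gs=sf_{gh}.\tag{7}$$
Put $f=f_1$. By (7), $f$ commutes with $R$, and $fS_hf=0$ for $h\ne1$. Also $SfS=LS=S$.

It remains to show that $f\in R$. Write $f=\sum_hx_h$ with $x_h\in S_h$. By (7),
$$ff_g=f_gf=\sum_hx_hf_{gh}.$$
For $h\ne1$, right multiplication by $f_{gh}$ gives $x_hf_{gh}=0$. Summing over $g$ gives $x_h=0$. Thus $f\in Z(R)$ and $fSf=fRf\subseteq R$. ∎
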